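\documentclass[10pt,leqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remarks}[theorem]{Remarks}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\bP}{\mathbf{P}}
\newcommand{\bE}{\mathbf{E}}
\newcommand{\sw}{\mathsf{w}}
\newcommand{\ve}{\varepsilon}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\supp}{\operatorname{supp}}

\title[The primitive equations with arbitrary data in $L^\infty_HL^1_z$]{Global Strong Solutions of the Primitive Equations for Arbitrary Data in the Scaling Invariant Space $L^\infty_HL^1_z$}
\author{Claude}
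\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary: 35Q35; Secondary: 35B45, 76D03, 86A05.}
\keywords{primitive equations, large critical data, infinite energy, a priori estimates, hydrostatic Stokes semigroup}

\begin{document}

\begin{abstract}
Consider the viscous primitive equations on $\T^2\times(-h,0)$ with a no-slip bottom and a stress-free top. We prove that every hydrostatically solenoidal $a\in L^\infty(\T^2;L^1(-h,0))$ is the initial value of a global strong solution. The data may be large, discontinuous and of infinite energy. The full velocity satisfies $\|u(t)\|_{L^\infty}\le Ct^{-1/2}$ for $0<t\le T$, where $C$ and $T$ depend only on $h$ and on the scaling invariant norm of $a$. If $a\in L^\infty(\T^2;L^p(-h,0))$ for some $p>1$, the solution is unique in its natural class. The central step is an a priori estimate for the equation without pressure. Its proof combines an interaction functional, which measures how much momentum is needed to keep fluid moving fast, with a martingale argument showing that so much momentum cannot be gathered on many scales.
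\end{abstract}

\maketitle

\section{Introduction}

The primitive equations describe the large scale motion of the ocean and the atmosphere. Lions, Temam and Wang \cite{LTW} constructed global weak solutions for data in $L^2$. Cao and Titi \cite{CT} proved that data of any size in $H^1$ give rise to global strong solutions, and Kukavica and Ziane \cite{KZ} did so for a no-slip bottom.

Rougher data have been studied along two lines. The first stays in the energy class and asks when weak solutions are unique. Li and Titi \cite{LT} admitted small bounded discontinuities. Recently Liao and Tan \cite{LiaoTan} and Li, Liu, Titi and Wang \cite{LLTW} showed that Leray--Hopf solutions between stress-free walls need not be unique. One of the examples in \cite{LLTW} lies in $L^2\cap L^\infty_HL^1_z$. That paper also announces uniqueness for a range of spaces which includes $L^2\cap L^\infty_HL^p_z$, $p>1$.

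The second line uses the hydrostatic Stokes semigroup and goes back to Hieber and Kashiwabara \cite{HK}. For a no-slip bottom and a stress-free top, Giga, Gries, Hieber, Hussein and Kashiwabara \cite{GGHHK} obtained a unique global strong solution for
\[
a=a_1+a_2,\qquad a_1\in C(\T^2;L^p(-h,0)),\qquad \|a_2\|_{L^\infty_HL^p_z}\ \text{small},\qquad p>3.
\]
For two stress-free walls the same authors \cite{GGHHKN} reached $p=1$, again with small $a_2$. The space $L^\infty_HL^1_z$ is the largest in this scale, and its norm is invariant under $a\mapsto\lambda a(\lambda\,\cdot)$. A general element of it has infinite energy and is far from the continuous functions. It is therefore covered by neither line of work.

In this article we show, for the boundary conditions of \cite{GGHHK}, that a global strong solution exists for \emph{every} hydrostatically solenoidal
\[
a\in L^\infty_HL^1_z .
\]
Thus neither the restriction on $p$, nor continuity, nor smallness is needed for existence. The result follows from an a priori estimate
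\begin{equation}\label{eq:intro}
t^{1/2}\|u(t)\|_{L^\infty}\le C(K,h),\qquad 0<t\le T(K,h),\qquad K=\|a\|_{L^\infty_HL^1_z},
\end{equation}
for the full velocity $u=(v,w)$. For $p>1$ we also prove uniqueness.

The mechanism behind \eqref{eq:intro} is as follows. The pressure turns out to be of lower order. Without it, $\int|v|$, which we call the mass, does not increase. The danger is that horizontal transport gathers mass into fast lumps which viscosity erodes only slowly. We show that keeping up a speed $\lambda$ for a time $t$ requires a mass of order $r^2$, where $r=\lambda t$. Initially, the column over a disc of radius $r$ may hold a mass of order $Kr^2$, so this settles only the case of small $K$. However, mass can be gathered from a whole disc, and not merely from a thin rectangle, only if it changes direction. The total change of direction is bounded by the initial mass. It must therefore be small on most scales, and this yields \eqref{eq:intro} for every $K$.

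Several tools are borrowed. The functional in Lemma~\ref{lem:cross} is a viscous version of Bony's interaction functional \cite{Bony}. Applying such functionals to one-dimensional marginals and averaging over directions is familiar from Planchon and Vega \cite{PV}. Serre and Silvestre \cite{SS} combined a dispersive estimate with De Giorgi's iteration for the scalar Burgers equation. Our martingale is related to the stochastic representation of Constantin and Iyer \cite{CI}. The integral equation for $w$, in which two horizontal derivatives fall on the vertically integrated stress, also appears in \cite{LiaoTan}.

Sections~\ref{sec:pre} and~\ref{sec:main} contain the notation and the results, and Section~\ref{sec:lin} the linear estimates. The equation without pressure is treated in Sections~\ref{sec:one} and~\ref{sec:two}. In Section~\ref{sec:proofs} we restore the pressure and construct the solutions.

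\section{Preliminaries}\label{sec:pre}

Let $\Omega=\T^2\times(-h,0)$, with points $x=(x',z)$. The primitive equations read
\begin{equation}\label{eq:PE}
\begin{gathered}
\partial_tv+u\cdot\nabla v-\Delta v+\nabla_H\pi=0,\qquad \partial_z\pi=0,\qquad \dv_H\overline v=0,\\
v|_{z=-h}=0,\qquad \partial_zv|_{z=0}=0 .
\end{gathered}
\end{equation}
Here $\overline v$ is the vertical mean, $u=(v,w)$ and $w=\sw v$, where
\[
\sw f:=-\dv_HJf,\qquad Jf(x',z):=\int_{-h}^z(f-\overline f)(x',\zeta)\,d\zeta .
\]
Thus $\dv u=0$, $w$ vanishes at the top and the bottom, and $u\cdot\nabla v=\dv_H(v\otimes v)+\partial_z(wv)$. We call $f$ \emph{solenoidal} if $\dv_H\overline f=0$. We write $L^q_HL^p_z=L^q(\T^2;L^p(-h,0))$ and
\[
\|f\|_p:=\|f\|_{L^\infty_HL^p_z},\qquad \beta_p:=\tfrac12\big(1-\tfrac1p\big),\qquad \ell(t):=\log(e/t).
\]
Other norms are written out. The Gauss kernel is denoted by $G_t$. For $\xi,\xi'\in\R^2$ we put $\hat\xi=\xi/|\xi|$ and $\xi\wedge\xi'=\xi_1\xi_2'-\xi_2\xi_1'$.

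Let $\mathcal R=\nabla_H\Delta_H^{-1}\dv_H$. The hydrostatic Helmholtz projection is $\PP f=f-\mathcal R\overline f$. The hydrostatic Stokes operator $A=\PP\Delta$, with the above boundary conditions, is self-adjoint on $\PP L^2(\Omega)^2$. We set $S(t)=e^{tA}\PP$.

A \emph{global strong solution} is a solution of \eqref{eq:PE} with
\[
v\in C^1((0,\infty);L^r(\Omega))\cap C((0,\infty);W^{2,r}(\Omega))\qquad\text{for all }r<\infty .
\]
We use the following known facts, see \cite{KZ,HK,GGHHKA}.

\begin{proposition}\label{prop:known}
Let $a\in H^1(\Omega)^2$ be solenoidal and vanish at $z=-h$. For each $T>0$ there is exactly one solution of \eqref{eq:PE} in $H^1(0,T;L^2)\cap L^2(0,T;H^2)$ with $v(0)=a$, and these solutions form a global strong solution. If $a\in C_c^\infty(\Omega)^2$, then $v\in W^{1,r}(0,T;L^r)\cap L^r(0,T;W^{2,r})$ for all $r<\infty$, so that $v$ and $\nabla v$ are H\"older continuous on $[0,T]\times\overline\Omega$.
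\end{proposition}

\section{Main results}\label{sec:main}

The first result is global existence in the whole scaling invariant space.

\begin{theorem}\label{thm:main}
For every $K>0$ there are $C>0$ and $T\in(0,1]$, depending only on $K$ and $h$, with the following property. For each solenoidal $a\in L^\infty_HL^1_z$ with $\|a\|_1\le K$ there is a global strong solution $v\in C([0,\infty);L^1(\Omega))$ of \eqref{eq:PE} with $v(0)=a$ such that, for $0<t\le T$,
\begin{align}
t^{1/2}\|u(t)\|_\infty+t^{1/4}\|v(t)\|_2+t^{3/4}\|\nabla v(t)\|_2&\le C,\label{eq:main1}\\
\|v(t)\|_1+t^{1/2}\|\nabla v(t)\|_1&\le C\ell(t).\label{eq:main2}
\end{align}
\end{theorem}

Any higher vertical integrability exponent is propagated and gives uniqueness.

\begin{theorem}\label{thm:p}
If moreover $a\in L^\infty_HL^p_z$ for some $p\in(1,\infty)$, then the solution constructed in Theorem~\ref{thm:main} belongs to $C([0,\infty);L^p(\Omega))$ and satisfies
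\begin{equation}\label{eq:classp}
\sup_{0<t\le1}\big(\|v(t)\|_p+t^{1/2}\|\nabla v(t)\|_p\big)<\infty .
\end{equation}
It is the only global strong solution in $C([0,\infty);L^1(\Omega))$ with $v(0)=a$ and \eqref{eq:classp}.
\end{theorem}

Since the constants depend only on $K$ and $h$, the initial velocity may even be concentrated on a sheet.

\begin{corollary}\label{cor:measure}
Let $a$ be an $\R^2$-valued measure on $\overline\Omega$ with $|a|(B\times[-h,0])\le K|B|$ for all Borel sets $B\subset\T^2$. Assume that its projection to $\T^2$ is divergence free. Then there is a global strong solution with \eqref{eq:main1} and \eqref{eq:main2} such that $\int v(t)\cdot\phi\to\int\phi\cdot da$ as $t\to0$ for all solenoidal $\phi\in C^\infty(\overline\Omega)^2$ vanishing at $z=-h$.
\end{corollary}

These results rest on an estimate for the equation without pressure. Let $D=\R^2\times(-H,0)$, with arbitrary $H>0$, and let
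\[
\cL=\partial_t+u\cdot\nabla-\nu\Delta .
\]
A pair $(u,V)$ of horizontally periodic functions on $[0,T]\times\overline D$, with any common period, is called \emph{admissible with viscosity $\nu$} if
\begin{itemize}
\item $u=(v,w)$ is H\"older continuous, $\dv u=0$, and $w=0$ on $\partial D$;
\item $V$ is an $\R^2$-valued $C^{1,2}$ solution of $\cL V=0$ with $V|_{z=-H}=0$ and $\partial_zV|_{z=0}=0$.
\end{itemize}

\begin{theorem}\label{thm:free}
For every $K>0$ there is $L=L(K)$ with the following property. If $(u,V)$ is admissible with viscosity $1$, and
\[
\sup_{x'}\int_{-H}^0|V(0,x',z)|\,dz\le K,\qquad |v-V|\le t^{-1/2}\ \text{ on }(0,T]\times D,
\]
then $|V|\le Lt^{-1/2}$ on $(0,T]\times D$.
\end{theorem}

\begin{remarks}
a) Theorem~\ref{thm:main} applies, for example, to
\[
a(x',z)=\big(\delta(x')^{-1}1_{\{z>-\delta(x')\}}-h^{-1}\big)\,b(x'),
\]
with any measurable depth $\delta:\T^2\to(0,h)$ and any $b\in L^\infty(\T^2)^2$.

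b) If $a$ depends only on $z$, then \eqref{eq:PE} reduces to the heat equation. Hence the powers of $t$ in \eqref{eq:main1} cannot be lowered. The logarithm in \eqref{eq:main2} comes from the pressure created at the bottom. We do not claim that it is optimal, and we do not track the dependence of $C$ on $K$.

c) We do not assert uniqueness for $p=1$. For stress-free walls it is false, even for solutions with $\|v(t)\|_1+t^{1/2}\|\nabla v(t)\|_1$ bounded \cite[Theorem 1.3]{LLTW}.

d) Theorem~\ref{thm:free} requires no bound on $w$. This allows us to estimate first $v$, then $w$, and last the effect of the pressure.
\end{remarks}

\section{Linear estimates}\label{sec:lin}

In this section $0<t\le1$ and $\nu=1$. Let $e^{t\Delta}$ be the heat semigroup with the boundary conditions of \eqref{eq:PE}. It acts by convolution with $G_t$ after odd reflection at the bottom and even reflection at the top. We always extend functions to $\R^3$ in this way, unless stated otherwise. The contribution of the pressure is
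\[
\Pi(t):=S(t)-e^{t\Delta}.
\]
All these operators commute with $\nabla_H$. Put $\ell_0=\ell$ and $\ell_k(t)=t^{-k/2}$ for $k=1,2$.

\begin{lemma}\label{lem:Pi}
For $k\in\{0,1,2\}$ and $p,q\in[1,\infty]$,
\begin{equation}\label{eq:Pi}
\|\nabla_H^k\Pi(t)f\|_\infty+t^{\beta_q}\|\nabla_H^k\partial_z\Pi(t)f\|_q+t^{-1/2}\|\nabla_H^kJ\Pi(t)f\|_\infty\le C\ell_k(t)\|f\|_1 .
\end{equation}
The factor $\|f\|_1$ may be replaced
\begin{itemize}
\item[(i)] by $t^{\beta_p-1/2}\|F\|_p$, if $f=\partial_zF$ and $F$ vanishes at $z=-h,0$;
\item[(ii)] by $t^{\beta_p}\|f\|_p$, if $f$ is solenoidal.
\end{itemize}
The same holds with $L^2_H$ in place of $L^\infty_H$, and then $\ell_0$ may be replaced by $1$.
\end{lemma}

\begin{proof}
Consider a horizontal Fourier mode $\xi$. The velocity components orthogonal to $\xi$ solve the heat equation. For $\xi\neq0$ the parallel component has vertical mean zero. After removal of the factor $e^{-t|\xi|^2}$, its Laplace transform $y$ solves
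\[
\lambda y-y''+c=f,\qquad y(-h)=y'(0)=0,\qquad \textstyle\int y\,dz=0,
\]
with a constant $c$. Let $e_\lambda(z)=\cosh(\sqrt\lambda z)/\cosh(\sqrt\lambda h)$ and $\varphi_\lambda=1-e_\lambda=\lambda(\lambda-\partial_z^2)^{-1}1$. Then $y=(\lambda-\partial_z^2)^{-1}f-c\varphi_\lambda/\lambda$, and the symmetry of the resolvent gives $c=\int\varphi_\lambda f/\int\varphi_\lambda$. Hence
\[
\Pi(t)f=-\mathcal Re^{t\Delta_H}\,\frac1{2\pi i}\int_\gamma e^{\lambda t}\,\varphi_\lambda\,\frac{\int\varphi_\lambda f\,dz}{\int\varphi_\lambda\,dz}\,\frac{d\lambda}\lambda ,
\]
where $\gamma$ is the boundary of $\{|\arg\lambda|<3\pi/4,\ |\lambda|>C_0/t\}$.

In this region $|\partial_z^je_\lambda|\le C|\lambda|^{j/2}e^{-c|\lambda|^{1/2}(z+h)}$ for $j=0,1$. For large $C_0$ we thus have $|\int\varphi_\lambda|\ge h/2$, $|\varphi_\lambda|\le C$ and
\[
\|\varphi_\lambda'\|_{L^q}\le C|\lambda|^{\beta_q},\qquad |J\varphi_\lambda|\le C|\lambda|^{-1/2},\qquad \|e_\lambda\|_{L^{p'}}\le C|\lambda|^{-\beta_p}.
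\]
Also $\int_\gamma|e^{\lambda t}||\lambda|^{s-1}|d\lambda|\le C_st^{-s}$ for real $s$. The formula $\mathcal Re^{t\Delta_H}=-\int_t^\infty\nabla_H\dv_He^{s\Delta_H}ds$ shows that the kernel of $\nabla_H^k\mathcal Re^{t\Delta_H}$ has $L^1(\T^2)$-norm at most $C\ell_k(t)$. This proves \eqref{eq:Pi}.

For (i), integrate by parts and use $\beta_{p'}=1/2-\beta_p$. For (ii), $\mathcal R\overline f=0$ allows us to replace $\int\varphi_\lambda f$ by $-\int e_\lambda f$. The last assertion holds because $\mathcal R$ is bounded on $L^2(\T^2)$.
\end{proof}

\begin{lemma}\label{lem:S}
Let $1\le p\le\infty$ and $1\le q<\infty$, and let $F$ vanish at $z=-h,0$. Then
\begin{align}
\|\nabla S(t)f\|_q&\le Ct^{-1/2}\|f\|_q,\label{eq:S1}\\
\|\nabla_H^k\sw S(t)f\|_\infty&\le Ct^{-(k+1)/2}\|f\|_1,\qquad k=0,1,\label{eq:S2}\\
\|\sw S(t)\partial_zF\|_\infty&\le Ct^{\beta_p-1}\|F\|_p,\label{eq:S3}\\
\|\sw S(t)f\|_\infty&\le Ct^{-1/2}\|Jf\|_\infty+C\|f\|_1.\label{eq:S4}
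\end{align}
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:Pi} all four estimates hold for $\Pi(t)$, so it remains to consider $e^{t\Delta}$. The first two then follow from Young's inequality and $\|Jf\|_\infty\le2\|f\|_1$. For the third, $e^{t\Delta}\partial_zF=\partial_z(G_t*F)$, where $F$ is extended with the opposite parities, and $\|J\partial_zg\|_\infty\le4\|g\|_\infty$. For the fourth, write $f=\partial_zJf+\overline f$, and use \eqref{eq:S3} with $p=\infty$ together with $|Je^{t\Delta}1|=|J(e^{t\Delta}1-1)|\le Ct^{1/2}$.
\end{proof}

\begin{lemma}\label{lem:grad}
Let $1\le q<\infty$ and $W\ge1$. On $[t/2,t]$ let $|u|\le Wt^{-1/2}$, and let $y$ be a solution of $\partial_ty=Ay-\PP(u\cdot\nabla y+f)$ with bounded gradient. Then
\[
t^{1/2}\|\nabla y(t)\|_q\le C\sup_{t/2\le s\le t}\big(W\|y(s)\|_q+t\|f(s)\|_q\big).
\]
\end{lemma}

\begin{proof}
Let $s_0=t-ct/W^2$ and $m=\sup_{s_0<s\le t}(s-s_0)^{1/2}\|\nabla y(s)\|_q$. Duhamel's formula and \eqref{eq:S1} give
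\[
m\le C\|y(s_0)\|_q+Cc^{1/2}m+C(t-s_0)\sup\|f\|_q .
\]
For small $c$ the second term can be absorbed.
\end{proof}

The next bound is of a known type, compare \cite{CL}.

\begin{lemma}\label{lem:gauss}
Let $b$ be measurable on $(0,T)\times\R^n$ with $|b|\le Mt^{-1/2}$. The fundamental solution of $\partial_tf+\dv(bf)=\Delta f$ satisfies $0\le\Gamma(t,x;s,y)\le CG_{C(t-s)}(x-y)$ with $C=C(M,n)$.
\end{lemma}

\begin{proof}
The function $\Gamma$ is the transition density of $dX=b\,dt+\sqrt2\,dB$. Let $\tau=t-s$. During $[s,s+\tau/2]$ the drift moves $X$ by at most $2M\tau^{1/2}$. Hence $\exp(|X_{s+\tau/2}-y|^2/(C\tau))$ has expectation at most $C$. On the second half of the interval, $|b|\le2M\tau^{-1/2}$. After rescaling, Aronson's Gaussian upper bound for bounded coefficients \cite{Aronson} applies there with constants depending only on $M$ and $n$. The Chapman--Kolmogorov equation combines the two bounds.
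\end{proof}

Let $u=(v,w)$ be divergence free on $\Omega$, with $w=0$ at $z=-h,0$ and $|u|\le Mt^{-1/2}$. Extend $v$ evenly and $w$ oddly across both boundaries. By Lemma~\ref{lem:gauss}, the solution operator $\Gamma(t,s)$ of $\cL f=0$, with the boundary conditions of \eqref{eq:PE}, satisfies
\begin{equation}\label{eq:Gamma}
|\Gamma(t,s)f|\le CG_{C(t-s)}*|f|,\qquad \|\Gamma(t,s)f\|_q\le C(t-s)^{\beta_p-\beta_q}\|f\|_p\quad(p\le q).
\end{equation}
The extended drift is divergence free, so the kernel also has integral one in $y$. Therefore
\begin{equation}\label{eq:Gamma0}
\|\Gamma(t,0)f-f\|_{L^p(\Omega)}\le C\int_{\R^3}G_{Ct}(y)\|f(\cdot-y)-f\|_{L^p(\Omega)}\,dy .
\end{equation}

\section{Estimates for the equation without pressure: part 1}\label{sec:one}

In this section $(u,V)$ is admissible with viscosity $\nu$. Constants are absolute unless indicated, and spatial integrals are taken over $D$. For a convex $C^2$ function $\Phi\ge0$ with $\Phi(0)=0$ and a rapidly decaying weight $\zeta(t,x')$, integration by parts gives
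\begin{equation}\label{eq:entropy}
\frac d{dt}\int\zeta\Phi(V)+\nu\int\zeta\,\Phi''(V)[\nabla V,\nabla V]=\int\Phi(V)\,(\partial_t\zeta+v\cdot\nabla_H\zeta+\nu\Delta_H\zeta).
\end{equation}
None of our weights depends on $z$, which is why $w$ never appears.

A \emph{localizer} is a function $\chi=\zeta(x')\psi(V)$, where $\zeta\in C_c^\infty(\R^2)$ and $\psi\in C_c^\infty(\{0<|\xi|<8\})$ take values in $[0,1]$. It vanishes near the bottom and satisfies the Neumann condition at the top. For a compact time interval $I$ let
\[
N(\chi)=\frac1\nu\sup_I\int\chi+\int_I\!\int\Big(\frac{|\cL\chi|}\nu+|\nabla\chi||\nabla V|+\chi|\nabla V|^2\Big).
\]
To estimate this quantity we use
\begin{equation}\label{eq:Lchi}
\cL\chi=\psi(V)(v\cdot\nabla_H\zeta-\nu\Delta_H\zeta)-2\nu\nabla\zeta\cdot\nabla(\psi(V))-\nu\zeta\,\psi''(V)[\nabla V,\nabla V].
\end{equation}
Since $\frac d{dt}\int\chi=\int\cL\chi$, we also have $\sup_I\int\chi\le\int_I\int(\chi/|I|+|\cL\chi|)$.

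The first lemma expresses that two populations with different velocities pass each other only once.

\begin{lemma}\label{lem:cross}
Let $f_1,f_2$ be localizers, $n\in S^1$ and $\kappa>0$. Suppose that $n\cdot(v(t,x)-v(t,y))\ge\kappa$ whenever $t\in I$ and $f_1(t,x)f_2(t,y)\ne0$. Then, for all $\ve>0$,
\[
\int_I\iint_{|n\cdot(x'-y')|\le\ve}f_1(t,x)f_2(t,y)\,dx\,dy\,dt\le\frac{2\ve}\kappa\,\nu^2N(f_1)N(f_2).
\]
\end{lemma}

\begin{proof}
Let $A_i(t,\sigma)$, $B_i(t,\sigma)$ and $\mu_i(t,\sigma)$ be the integrals of $f_i$, $(n\cdot v)f_i$ and $\cL f_i$ over the section $\{n\cdot x'=\sigma\}$. Then $\partial_tA_i+\partial_\sigma B_i-\nu\partial_\sigma^2A_i=\mu_i$. Below, the index $1$ goes with the argument $\sigma$ and the index $2$ with $\sigma'$. By assumption $B_1A_2-A_1B_2\ge\kappa A_1A_2$.

The function $\Psi(\sigma)=(1-e^{-\kappa\sigma/(2\nu)})_+$ satisfies $0\le\Psi\le1$, $\Psi'\ge0$ and $\kappa\Psi'+2\nu\Psi''=\kappa\delta_0$. Hence, for $b\in\R$,
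\[
\frac d{dt}\iint\Psi(\sigma-\sigma'-b)A_1A_2\ge\kappa\int A_1(\sigma'+b)A_2(\sigma')\,d\sigma'-\iint\big(|\mu_1|A_2+A_1|\mu_2|\big).
\]
It follows that $\kappa\int_I\int A_1(\sigma'+b)A_2(\sigma')\le\nu^2N(f_1)N(f_2)$. Integrate over $|b|\le\ve$.
\end{proof}

Fluid with a given velocity is surrounded by a transition layer. Lemma~\ref{lem:cross} forces this layer to be thin, so its gradient is large. This leads to the following estimate, in which $|\cdot|$ denotes space-time measure.

\begin{proposition}\label{prop:layer}
There are $c_0,C>0$ with the following property. Let $R\subset\R^2$ be a rectangle whose side lengths are multiples of $d$, and let $Z=I\times R\times(-H,0)$. Let $\phi\in C_c^\infty(\R^2)$ equal $1$ on a Borel set $\Sigma$. Let $\chi=\zeta\psi(V)$ be a localizer with $\zeta=1$ on $R$, $\psi=1$ on $\supp\phi$, and $\nu N(\chi)\le d^3/16$. Let $\eta,\kappa_1,\kappa_2\in(0,1]$ and assume:
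\begin{itemize}
\item[(a)] $|v-V|\le c_0\eta\min(\kappa_1,\kappa_2)$ on $I\times D$;
\item[(b)] $|\nabla(\phi(V))|\le g_1+g_2$ on $Z$, where $g_l\ge0$ vanishes unless $V\in\supp\phi$ and $\operatorname{dist}(V,\Sigma)\ge\kappa_l$.
\end{itemize}
Then $E=Z\cap\{V\in\Sigma\}$ and $E'=Z\cap\{\phi(V)\ne0\}$ satisfy
\[
|E|\le16\eta|E'|+C\nu N(\chi)\sum_{l=1}^2(\eta\kappa_l)^{-8}\|g_l\|_{L^2(Z)} .
\]
\end{proposition}

\begin{proof}
Write $N=N(\chi)$.

\textbf{Step 1:} \textit{Decomposition into cubes.}
Extend $V$ and $g_l$ by zero below the bottom, and tile $R\times(-\infty,0)$ by cubes of side $d$. For each $t$ we have $|E'(t)|\le\nu N\le d^3/16$. The Calder\'on--Zygmund decomposition gives disjoint dyadic subcubes $Q$ which cover $E'(t)$ up to a null set and satisfy
\[
\tfrac1{16}|Q|<|E'(t)\cap Q|\le\tfrac12|Q| .
\]
The cubes with $|E(t)\cap Q|<\eta|Q|$ contribute at most $16\eta|E'|$ to $|E|$.

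On any other cube, $\phi(V)$ vanishes on half of the volume and equals $1$ on a fraction $\eta$ of it. If $\rho$ is its side length, Poincar\'e's inequality gives
\begin{equation}\label{eq:poinc}
\int_Qg_l\ge c\eta\rho^2
\end{equation}
for $l=1$ or $l=2$. Fix $l$, write $g=g_l$ and $\kappa=\kappa_l$, and let $\mathcal Q(t)$ be the family of those remaining cubes which satisfy \eqref{eq:poinc}. With $\delta=c_0\eta\kappa$, it suffices to show
\begin{equation}\label{eq:goal}
\int_I\sum_{Q\in\mathcal Q(t)}\rho^3\,dt\le C\delta^{-8}\nu N\|g\|_{L^2(Z)} .
\end{equation}

\textbf{Step 2:} \textit{Velocity classes.}
Partition the velocity plane into squares of side $\delta$ with centres $\xi_i$. At most $C\delta^{-2}$ of them are relevant. A point belongs to class $i$ if $V$ lies in the $i$-th square. Take a standard cut-off $b_i$ which equals $1$ on this square and is supported in $\{|\xi-\xi_i|\le\delta\}$, and put $f_i=\chi b_i(V)$. The product rule gives $N(f_i)\le C\delta^{-2}N$, and $|v-\xi_i|\le2\delta$ wherever $f_i\ne0$.

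Thus Lemma~\ref{lem:cross} applies to $f_i,f_j$, with relative speed $\delta$, whenever $n\cdot(\xi_i-\xi_j)>5\delta$. Taking $n$ parallel to $\xi_i-\xi_j$ and summing, we get for each $\rho>0$
\begin{equation}\label{eq:pairA}
\sum_{|\xi_i-\xi_j|>5\delta}\int_I\iint_{|x'-y'|\le2\rho}f_i(x)f_j(y)\le C\delta^{-9}\nu^2N^2\rho .
\end{equation}
Alternatively, we may integrate over all admissible $n$, divide by $\ve$, and let $\ve\to0$. Let $W_{ij}$ be the set of $(x,y)$ with $|(x'-y')\wedge(\xi_i-\xi_j)|>5\delta|x'-y'|$. For such a pair, one of the unit normals to $x'-y'$ is admissible. The admissible $n$ with $|n\cdot(x'-y')|\le\ve$ then contain an arc of length at least $\ve/|x'-y'|$ for small $\ve$. Fatou's lemma gives
\begin{equation}\label{eq:pairB}
\sum_{i,j}\int_I\iint_{W_{ij}}\frac{f_i(x)f_j(y)}{|x'-y'|}\le C\delta^{-9}\nu^2N^2 .
\end{equation}

For $Q\in\mathcal Q(t)$, let $i$ be the class with the largest share of $E(t)\cap Q$. This share is at least $c\eta\delta^2\rho^3$. Call $Q$ \emph{mixed} if at least half of $E(t)\cap Q$ belongs to classes $j$ with $|\xi_i-\xi_j|>5\delta$, and \emph{pure} otherwise.

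\textbf{Step 3:} \textit{Mixed cubes.}
Let $m_\rho$ be the space-time volume of the mixed cubes of side $\rho$. Each such cube contributes at least $c\eta^2\delta^2\rho^6$ to the spatial integrals in \eqref{eq:pairA}. Moreover, \eqref{eq:poinc} implies $\int_Qg^2\ge c\eta^2\rho$. Since $\eta\ge\delta$,
\[
m_\rho\le C\min\big(\delta^{-13}\nu^2N^2\rho^{-2},\ \delta^{-2}\|g\|_{L^2(Z)}^2\rho^2\big).
\]
The sum over dyadic $\rho$ is at most $C\delta^{-15/2}\nu N\|g\|_{L^2(Z)}$.

\textbf{Step 4:} \textit{Pure cubes.}
In a pure cube, class $i$ has volume at least $\eta\rho^3/242$, since at most $121$ centres lie within $5\delta$ of $\xi_i$. Let $y\in Q$ with $g(y)>0$, and let $j$ be its class. Then $f_j(y)=1$ and $|\xi_i-\xi_j|\ge\kappa/2$. The points $x\in Q$ with $(x,y)\notin W_{ij}$ lie in a double wedge, and their volume is at most $C\rho^3\delta/\kappa=Cc_0\eta\rho^3$. We fix $c_0$ so that this is less than $\eta\rho^3/484$.

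The contribution $b_Q$ of $Q\times Q$ to the spatial integrals in \eqref{eq:pairB} is then at least $c\eta\rho^2|Q\cap\{g>0\}|$. By \eqref{eq:poinc} and the Cauchy--Schwarz inequality,
\[
\rho^6\le C\eta^{-3}\,b_Q\int_Qg^2 .
\]
Take square roots, sum over $Q$, integrate in $t$, and use \eqref{eq:pairB}. The pure cubes thus have space-time volume at most $C\delta^{-6}\nu N\|g\|_{L^2(Z)}$. This proves \eqref{eq:goal}.
\end{proof}

We draw two consequences. The first says that a large velocity needs a definite amount of fast fluid nearby.

\begin{lemma}\label{lem:DG}
There is $\ve_0>0$ with the following property. Suppose that $\nu\le\ve_0$, that $|V|\le2$ and $|v-V|\le2\nu^{1/2}$ for $t\in[\frac12,1]$, and that
\[
\big|\{t\in[\tfrac12,1],\ x'\in[-2,2]^2,\ |V|>\tfrac14\}\big|\le\ve_0\nu .
\]
Then $|V|\le\frac12$ for $t\in[\frac34,1]$ and $x'\in[-1,1]^2$.
\end{lemma}

\begin{proof}
Let $t_k=\frac34-2^{-k-2}$, $\lambda_k=\frac12-2^{-k-2}$ and $R_k=[-1-2^{-k},1+2^{-k}]^2$. Put
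\[
E_k=\{t\in[t_k,1],\ x'\in R_k,\ |V|>\lambda_k\},\qquad a_k=|E_k|/\nu .
\]
Fix $k$. Let $\kappa=2^{-k-6}$ and $I=[t_{k+1},1]$, and let $R'$ be the square halfway between $R_k$ and $R_{k+1}$. Use \eqref{eq:entropy} with $\Phi=(|\xi|-\lambda_k)_+^3$ and a cut-off in $(t,x')$. It gives $\iint|\nabla V|^2\le C^{k+1}a_k$ on the set $\{t\in I,\ x'\in R',\ |V|\ge\lambda_k+\kappa\}$.

Choose $\zeta$ supported in $R'$ and equal to $1$ on $R_{k+1}$. Choose radial $\psi$ and $\phi$ which rise from $0$ to $1$ on $[\lambda_k+\kappa,\lambda_k+2\kappa]$ and on $[\lambda_k+2\kappa,\lambda_k+3\kappa]$, respectively. Cut them off suitably in the irrelevant region $|\xi|>3$. By \eqref{eq:Lchi}, the localizer $\chi=\zeta\psi(V)$ and the function $g_1=|\nabla(\phi(V))|$ on $Z=I\times R_{k+1}\times(-H,0)$ satisfy
\[
N(\chi)+\|\nabla\chi\|_{L^2(I\times D)}^2+\|g_1\|_{L^2(Z)}^2\le C^{k+1}a_k .
\]
Apply Proposition~\ref{prop:layer} with $\Sigma=\{\lambda_{k+1}<|\xi|\le2\}$, $d=2^{-k-1}$, $\kappa_1=\kappa_2=\kappa$ and $g_2=0$. With an absolute constant $C_1\ge8$ we obtain
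\begin{equation}\label{eq:rec}
a_{k+1}\le16\eta a_k+C_1^{k+1}\eta^{-8}a_k^{3/2},
\end{equation}
provided that $2\nu^{1/2}\le c_0\eta\kappa$ and $\nu C_1^{k+1}a_k\le8^{-k-1}/16$.

When $2^{-k}<\nu^{1/4}$ we use the Sobolev inequality instead:
\[
\nu a_{k+1}\le\int_I\!\int\chi^{10/3}\le C\Big(\sup_I\int\chi^2\Big)^{2/3}\int_I\!\int|\nabla\chi|^2\le C^{k+1}\nu^{2/3}a_k^{5/3}.
\]
Since $\nu^{-1/3}\le2^{4k/3}$, this also implies \eqref{eq:rec} if $a_k\le1$ and $C_1$ is large enough.

Fix $\eta=C_1^{-2}/32$. If $\ve_0$ is small, induction gives $a_k\le\ve_0C_1^{-2k}$. Indeed, this bound ensures both provisos when $2^{-k}\ge\nu^{1/4}$, and it makes the last term of \eqref{eq:rec} at most $16\eta a_k$. Hence $a_k\to0$, and the claim follows by continuity of $V$.
\end{proof}

The second consequence concerns thin rectangles aligned with the flow. Let $1/\eta\ge8$ be an integer and put $\theta=\eta^{19}$. A \emph{cell} $\mathfrak c$ consists of numbers $\tau,\lambda>0$, a direction $\omega\in S^1$ and a rectangle $R$. The rectangle has one side of length $r=\lambda\tau$ parallel to $\omega$, and the other side has length $\theta r$. With $3R$ the concentric triple of $R$, let
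\begin{align*}
E_{\mathfrak c}&=\{t\in[\tau,2\tau],\ x'\in R,\ \lambda\le|V|\le2\lambda,\ |\hat V-\omega|\le\theta\},\\
S_{\mathfrak c}&=\{t\in[\tau,2\tau],\ x'\in3R,\ \lambda/8<|V|<8\lambda,\ |\hat V-\omega|<4\theta\},
\end{align*}
\[
q_{\mathfrak c}=\iint_{S_{\mathfrak c}}|V||\nabla\hat V|^2,\qquad
n_{\mathfrak c}=\iint_{S_{\mathfrak c}}\Big(\frac{|V|}{\nu t}+\frac{|\nabla V|^2}{|V|}\Big)+\theta^{-2}q_{\mathfrak c}.
\]

\begin{lemma}\label{lem:tube}
There are an absolute constant $C$ and constants $\ve_\eta,C_\eta>0$ with the following property. If $\nu\le\ve_\eta\lambda^2\tau$, $|v-V|\le\ve_\eta\lambda$ on $[\tau,2\tau]$, and $n_{\mathfrak c}\le\eta^{18}r^2$, then
\[
\iint_{E_{\mathfrak c}}\frac{|V|}{\nu t}\le C\eta\,n_{\mathfrak c}+C_\eta\,q_{\mathfrak c}.
\]
\end{lemma}

\begin{proof}
Replace $(u,V)$ by $\lambda^{-1}(u,V)(\tau t,rx)$. This changes $\nu$ to $\nu/(\lambda^2\tau)$ and divides all three integrals by $r^2$. We may therefore assume $\tau=\lambda=r=1$.

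Take $\zeta$ equal to $1$ on $R$, supported in $3R$ and adapted to its two side lengths. Take $\psi=\psi_1(|\xi|)\psi_2(|\hat\xi-\omega|/\theta)$ and $\phi=\phi_1(|\xi|)\phi_2(|\hat\xi-\omega|/\theta)$, with fixed cut-offs as follows:
\[
\begin{array}{c|cccc}
&\phi_1&\psi_1&\phi_2&\psi_2\\\hline
\text{equal to $1$ on}&[\frac12,3]&[\frac14,4]&[0,2]&[0,3]\\
\text{supported in}&(\frac14,4)&(\frac18,8)&[0,3)&[0,4)
\end{array}
\]
Let $\ve_\eta\le\theta^2$. On $S_{\mathfrak c}$ we have $|v\wedge\omega|\le C\theta$, and hence $|v\cdot\nabla_H\zeta|\le C$. Also $|\nabla\zeta|^2+|\Delta_H\zeta|\le C/\nu$. In polar coordinates one finds
\[
|\nabla(\psi(V))|^2+\big|\psi''(V)[\nabla V,\nabla V]\big|\le C\big(|\nabla V|^2+\theta^{-2}|\nabla\hat V|^2\big).
\]
Thus \eqref{eq:Lchi} gives $N(\zeta\psi(V))\le Cn_{\mathfrak c}$, with $C$ independent of $\theta$.

Let $g_1$ and $g_2$ be the moduli of the two terms of $\nabla(\phi(V))$ in which $\phi_1$ and $\phi_2$, respectively, is differentiated. Then $\|g_1\|_{L^2(Z)}^2\le Cn_{\mathfrak c}$ and $\|g_2\|_{L^2(Z)}^2\le C\theta^{-2}q_{\mathfrak c}$. For small $\ve_\eta$, Proposition~\ref{prop:layer} applies to $E=E_{\mathfrak c}$ with $d=\theta$, $\kappa_1=1/2$ and $\kappa_2=\theta/2$. It yields
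\[
\nu^{-1}|E_{\mathfrak c}|\le C\eta n_{\mathfrak c}+C\eta^{-8}n_{\mathfrak c}^{3/2}+C_\eta n_{\mathfrak c}q_{\mathfrak c}^{1/2}.
\]
Now use $n_{\mathfrak c}\le\eta^{18}$ and Young's inequality.
\end{proof}

\section{Estimates for the equation without pressure: part 2}\label{sec:two}

\begin{proof}[Proof of Theorem~\ref{thm:free}]
Constants $c,C$ may now depend on $K$. The parameters are chosen in the order $\eta$, $\kappa$, $t_0$, $\nu$, each small in terms of $K$ and the preceding ones.

\textbf{Step 1:} \textit{Normalization.}
Suppose that $t^{1/2}|V|$ reaches the value $L$ for the first time at $t_*$. After a translation this happens at a point with $x'=0$. Measure time in units of $t_*$, length in units of $Lt_*^{1/2}$, and velocity in units of $Lt_*^{-1/2}$. We obtain an admissible pair on $[0,1]$ with viscosity $\nu=L^{-2}$ and
\[
|V|\le t^{-1/2},\quad |v-V|\le\nu^{1/2}t^{-1/2},\quad \int|V(0)|\,dz\le K\nu,\quad \max_z|V(1,0,z)|=1 .
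\]
We show that this is impossible for small $\nu$. By Lemma~\ref{lem:DG} there is $t_1\in[\frac12,1]$ such that
\begin{equation}\label{eq:F}
F=\{x\in D:\ x'\in[-2,2]^2,\ |V(t_1,x)|>\tfrac14\}\qquad\text{satisfies}\qquad|F|\ge\ve_0\nu .
\end{equation}

Let $U$ solve $\cL U=0$ and $U(0)=|V(0)|$, with the boundary conditions of $V$. By the maximum principle, $|V|\le U$, and $U>0$ above the bottom for $t>0$. For $\zeta=\exp(-\sqrt{1+|x'|^2})$, the last bracket in \eqref{eq:entropy} is at most $Ct^{-1/2}\zeta$. Gronwall's lemma gives, for $t\le1$ and $0<t_0\le\frac18$,
\begin{equation}\label{eq:budget}
\frac1\nu\int\zeta U(t)\le C,\qquad \int_0^1\!\!\int\zeta|V||\nabla\hat V|^2\le C,\qquad \int_{t_0}^1\!\int\zeta\frac{|\nabla V|^2}{1+|V|}\le C\Lambda,
\end{equation}
where $\Lambda=\log(1/(4t_0))$. For the first bound, test the equation for $U$ with $\zeta$; the flux through the bottom has the favourable sign. For the second, take $\Phi=(\ve^2+|\xi|^2)^{1/2}-\ve$ and let $\ve\to0$. For the third, start at time $t_0$ with $\Phi=\int_0^{|\xi|}\log(1+s)\,ds$. This function satisfies $\Phi''\ge(1+|\xi|)^{-1}$ and $\Phi(V(t_0))\le C\Lambda U(t_0)$. It is essential that the second bound does not contain $\Lambda$.

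\textbf{Step 2:} \textit{Paths of the fast fluid.}
Let $X$ be the diffusion with generator $\nu\Delta+u\cdot\nabla$, reflected at the top and killed at the bottom. Start it from the $\sigma$-finite measure $\nu^{-1}U(0)\,dx$, and denote the resulting measure on paths by $\bP$. Since $u$ is divergence free and tangential, $X_t$ has distribution $\nu^{-1}U(t)\,dx$. Moreover,
\begin{equation}\label{eq:start}
\bP(X_0'\in O)\le K|O|\ \text{ for Borel }O\subset\R^2,\qquad X_t'=X_0'+\int_0^tv(s,X_s)\,ds+\sqrt{2\nu}\,B_t,
\end{equation}
where $B$ is a planar Brownian motion independent of $X_0$. From now on we restrict $\bP$ to the event $\cF=\{X_{t_1}\in F\}$, which has measure at most $C$. We write $\bE$ for the corresponding integral, and put
\[
V_s=V(s,X_s),\qquad U_s=U(s,X_s),\qquad Y_s=V_s/U_s .
\]

Let $0<s<t\le t_1$, and let $\Psi\ge0$ depend only on the path after time $t$. If $\Gamma(t,s)$ is the solution operator of $\cL f=0$, the Markov property gives
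\[
\bE\big[\Psi\,f(X_s)/U_s\big]=\bE\big[\Psi\,(\Gamma(t,s)f)(X_t)/U_t\big].
\]
We apply this to $f=V(s)$ and to $f=1$, noting that $\Gamma(t,s)1\le1$. It follows that, with time running backwards from $t_1$, the process $Y$ is a continuous martingale with $|Y|\le1$, and $1/U_s$ is a supermartingale. In particular,
\begin{equation}\label{eq:ratio}
\bE[U_t/U_s]\le C\qquad(0<s<t\le t_1).
\end{equation}

For $c_1>0$, the process $M_s=(|Y_s|-c_1/U_s-c_1)_+$ is therefore a backward submartingale with values in $[0,1]$. By \eqref{eq:F} and \eqref{eq:budget}, we can fix $c_1=c_1(K)$ so that
\[
\bE M_{t_1}\ge\frac1\nu\int_F\big(|V|-c_1-c_1U\big)(t_1)\ge\ve_0/8 .
\]
Optional stopping at the first zero of $M$ shows that, on an event of measure at least $\ve_0/8$,
\begin{equation}\label{eq:good}
|V_s|>c_1(1+U_s)\qquad\text{for all }s\in(0,t_1].
\end{equation}

Let $\Xi=\sup_{t\le1}\sqrt{2\nu}|B_t|$. On $\cF$ we have $|X_0'|\le7+\Xi$. By \eqref{eq:start}, the measure of $\cF\cap\{\Xi>\nu^{1/4}\}$ is at most the Wiener expectation of $\pi K(7+\Xi)^21_{\{\Xi>\nu^{1/4}\}}$, which tends to zero with $\nu$. Hence there is an event $\cG$ with $\bP(\cG)\ge\ve_0/16$ on which \eqref{eq:good} holds and
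\begin{equation}\label{eq:noise}
|X_s'|\le9,\qquad \Big|X_s'-X_0'-\int_0^sV_\sigma\,d\sigma\Big|\le3\nu^{1/4}\qquad(s\le t_1).
\end{equation}
Let $t_0$ be a power of two. On $\cG\times(t_0,\frac14)$ we use the measure $\mu=\bP\otimes\frac{ds}{\Lambda s}$, whose total mass is $\bP(\cG)$.

\textbf{Step 3:} \textit{The present speed often controls the distance travelled.}
Let $\Theta(s)=\int_0^s\sigma^{-1/4}|V_\sigma|\,d\sigma$ and $\gamma(s)=\log(\Theta(2s)/\Theta(s))\ge0$. On $\cG$ we have $c_1s^{3/4}\le\Theta(s)\le4s^{1/4}$. Hence, for small $t_0$,
\[
\frac1\Lambda\int_{t_0}^{1/4}\gamma\,\frac{ds}s=\frac1\Lambda\Big(\int_{1/4}^{1/2}-\int_{t_0}^{2t_0}\Big)\log\Theta\,\frac{ds}s\ge\frac{\log2}4-\frac C\Lambda\ge\frac16 .
\]
By \eqref{eq:good} and Jensen's inequality,
\[
e^{\gamma(s)}-1\le\frac{\int_s^{2s}U_t\,dt}{c_1\int_0^sU_\sigma\,d\sigma}\le\frac1{c_1s^2}\int_s^{2s}\!\!\int_0^s\frac{U_t}{U_\sigma}\,d\sigma\,dt .
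\]
Thus \eqref{eq:ratio} gives $\int\gamma^2d\mu\le C$. Since $\int\gamma\,d\mu\ge\bP(\cG)/6$, the Cauchy--Schwarz inequality yields $\mu(\gamma\ge\frac1{12})\ge c$. On this set
\[
\tfrac1{12}\Theta(s)\le\Theta(2s)-\Theta(s)\le c_1^{-1}s^{3/4}|V_s|\cdot\frac1s\int_s^{2s}\frac{U_t}{U_s}\,dt .
\]
The last factor has bounded $\mu$-integral by \eqref{eq:ratio}. By Chebyshev's inequality there are $c_2,C_2>0$, depending only on $K$, such that
\begin{equation}\label{eq:dist}
\Theta(s)\le C_2s^{3/4}|V_s|\qquad\text{on a set of $\mu$-measure at least }2c_2 .
\end{equation}

\textbf{Step 4:} \textit{These paths are mostly straight.}
For $0<\kappa<1$ let $\operatorname{osc}(s)=\sup_{\kappa s\le\sigma\le s}|Y_\sigma-Y_s|$. The function $y(s)=\bE|Y_s|^2$ is non-increasing and bounded by $C$. Doob's inequality gives
\[
\int\operatorname{osc}^2d\mu\le\frac4\Lambda\int_{t_0}^{1/4}\big(y(\kappa s)-y(s)\big)\frac{ds}s\le\frac{C\log(1/\kappa)}\Lambda .
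\]
On $\cG$ we have $|Y|\ge c_1$, so $|\hat V_\sigma-\hat V_s|\le2|Y_\sigma-Y_s|/c_1$. Splitting the integral at $\kappa s$, we find on the set \eqref{eq:dist}
\[
\Big|\int_0^sV_\sigma\,d\sigma\Big|\le C_2s|V_s|,\qquad
\Big|\hat V_s\wedge\int_0^sV_\sigma\,d\sigma\Big|\le C_2s|V_s|\Big(\kappa^{1/4}+\frac2{c_1}\operatorname{osc}(s)\Big).
\]
Let $\eta$ be given and $\theta=\eta^{19}$. Choose $\kappa$, then $t_0$, and then $\nu$ small. Using \eqref{eq:noise} and $s|V_s|\ge c_1t_0$, we obtain a set $\mathcal A$ with $\mu(\mathcal A)\ge c_2$ on which
\begin{equation}\label{eq:straight}
|X_s'-X_0'|\le2C_2s|V_s|,\qquad |\hat V_s\wedge(X_s'-X_0')|\le\theta s|V_s| .
\end{equation}
The constants $c_2$ and $C_2$ do not depend on $\eta$.

\textbf{Step 5:} \textit{Counting cells.}
Let $\tau$ and $\lambda$ run through the powers of two with $t_0\le\tau\le\frac18$ and $c_1/2\le\lambda\le\tau^{-1/2}$. Let $\omega$ run through a maximal $\theta$-separated subset of $S^1$. For each such triple, tile the plane by rectangles $R$ of the required shape and keep those which meet $\{|x'|\le9\}$.

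For every element of $\mathcal A$, the point $(s,X_s)$ lies in some $E_{\mathfrak c}$. The sets $S_{\mathfrak c}$ have overlap bounded by an absolute constant, and they lie in $\{t_0\le t\le\frac14,\ |x'|\le12,\ |V|\ge c_1/16\}$. By \eqref{eq:budget},
\begin{equation}\label{eq:sums}
\sum_{\mathfrak c}q_{\mathfrak c}\le C,\qquad \sum_{\mathfrak c}n_{\mathfrak c}\le C\Lambda+C\theta^{-2}.
\end{equation}

Put $m_{\mathfrak c}=\Lambda\,\mu(\mathcal A\cap\{(s,X_s)\in E_{\mathfrak c}\})$. We claim that
\begin{equation}\label{eq:cell}
m_{\mathfrak c}\le C\eta\,n_{\mathfrak c}+C_\eta q_{\mathfrak c}.
\end{equation}
Suppose first that $n_{\mathfrak c}\le\eta^{18}r^2$. The distribution of $X_s$ and \eqref{eq:good} give $m_{\mathfrak c}\le c_1^{-1}\iint_{E_{\mathfrak c}}|V|/(\nu t)$. The pairs $(\tau,\lambda)$ form a finite set independent of $\nu$. So Lemma~\ref{lem:tube} applies for small $\nu$ and proves the claim.

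Suppose next that $n_{\mathfrak c}>\eta^{18}r^2$. By \eqref{eq:straight}, every path counted in $m_{\mathfrak c}$ starts above a rectangle concentric with $R$, with sides $Cr$ and $C\theta r$. Then \eqref{eq:start} gives $m_{\mathfrak c}\le C\theta r^2\le C\eta\,n_{\mathfrak c}$.

Summing \eqref{eq:cell} and using \eqref{eq:sums}, we arrive at
\[
c_2\Lambda\le C\eta\Lambda+C_\eta ,
\]
where $C$ depends only on $K$, and $C_\eta$ only on $K$ and $\eta$. This is false if $C\eta<c_2/2$ and $t_0$ is small enough. All thresholds depend only on $K$, so $\nu=L^{-2}$ is bounded below in terms of $K$.
\end{proof}

\section{Proof of the main results}\label{sec:proofs}

We return to $\Omega$ and $\nu=1$. Let $a\in C_c^\infty(\Omega)^2$ be solenoidal with $\|a\|_1\le K$, and let $v$ be the solution from Proposition~\ref{prop:known}. Let $V$ solve $\cL V=0$ and $V(0)=a$, with the boundary conditions of \eqref{eq:PE}. By Schauder theory, $(u,V)$ is admissible. Define
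\[
g(t)=\Pi(t)a-\int_0^t\Pi(t-s)\big(\dv_H(v\otimes v)+\partial_z(wv)\big)\,ds .
\]
Duhamel's formula shows that $(\partial_t-\Delta)(v-g)=-u\cdot\nabla v$, with initial value $a$. Equivalently, $\cL(v-g)=-u\cdot\nabla g$. Therefore
\begin{equation}\label{eq:split}
v=V+g+\tilde g,\qquad \tilde g(t)=-\int_0^t\Gamma(t,s)(u\cdot\nabla g)\,ds .
\end{equation}

\begin{proposition}\label{prop:apriori}
There are $C$ and $T$, depending only on $K$ and $h$, such that \eqref{eq:main1}, \eqref{eq:main2} and
\begin{equation}\label{eq:rem}
\|g(t)\|_\infty+\|\tilde g(t)\|_\infty+t^{-1/4}\|\tilde g(t)\|_2\le C\ell(t)
\end{equation}
hold for $0<t\le T$.
\end{proposition}

\begin{proof}
Let $T_*\in(0,1]$ be maximal such that
\begin{equation}\label{eq:boot}
\|v-V\|_\infty\le t^{-1/4},\qquad \|J(v-V)\|_\infty\le1\qquad\text{on }(0,T_*].
\end{equation}
All estimates below hold on this interval, with constants depending only on $K$ and $h$.

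\textbf{Step 1:} \textit{The horizontal velocity.}
Theorem~\ref{thm:free} gives $\|V\|_\infty+\|v\|_\infty\le Ct^{-1/2}$. Let $U\ge|V|$ solve $\cL U=0$ and $U(0)=|a|$, with Neumann conditions at both boundaries. Then
\[
\partial_t\overline U+\dv_H(b\overline U)=\Delta_H\overline U,\qquad b=\overline{Uv}/\overline U,\qquad |b|\le Ct^{-1/2}.
\]
Lemma~\ref{lem:gauss} with $n=2$ gives $\|V\|_1\le C$. Together with \eqref{eq:boot}, this yields
\begin{equation}\label{eq:step1}
\|v\|_2\le Ct^{-1/4},\qquad \|Jv\|_\infty\le C .
\end{equation}

\textbf{Step 2:} \textit{The vertical velocity.}
Let $W=2+\sup_{t\le T_*}t^{1/2}\|u(t)\|_\infty$, which is finite. By Lemma~\ref{lem:grad}, $\|\nabla v\|_2\le CWt^{-3/4}$. Hence
\begin{equation}\label{eq:stress}
\|v\otimes v\|_1\le Ct^{-1/2},\qquad \|\dv_H(v\otimes v)\|_1\le CWt^{-1}.
\end{equation}
Apply $\sw$ to Duhamel's formula on $(t/2,s)$, where $s\le t$. By \eqref{eq:S2}, the term $\dv_H(v\otimes v)$ contributes at most
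\[
C\int_0^t\min\big(\tau^{-1}t^{-1/2},\ W\tau^{-1/2}t^{-1}\big)\,d\tau\le Ct^{-1/2}\log W .
\]
For the other terms we use \eqref{eq:S4}, \eqref{eq:step1}, and \eqref{eq:S3} with $p=\infty$. This gives
\[
\|w(s)\|_\infty\le C(s-t/2)^{-1/2}+Ct^{-1/2}\log W+Ct^{-1/2}\int_{t/2}^s\frac{\|w(\sigma)\|_\infty}{(s-\sigma)^{1/2}}\,d\sigma .
\]
Rescale the interval to unit length and apply the singular Gronwall lemma. We get $t^{1/2}\|w(t)\|_\infty\le C\log W$. Thus $W\le C\log W$, and so $W\le C$. This proves \eqref{eq:main1}.

\textbf{Step 3:} \textit{The pressure.}
We insert \eqref{eq:stress} and $\|wv\|_2\le Ct^{-3/4}$ into Lemma~\ref{lem:Pi}, using (i) with $p=2$. The quantity $\|g\|_\infty+t^{1/4}\|\partial_zg\|_2+t^{-1/2}\|Jg\|_\infty$ is then at most
\[
C\ell(t)+Ct^{1/4}\int_0^t\Big((t-s)^{-3/4}s^{-1/2}+\ell(t-s)(t-s)^{-1/2}s^{-3/4}\Big)ds\le C\ell(t).
\]
For $\nabla_Hg$ we take the geometric mean of the two bounds that \eqref{eq:stress} provides, and obtain
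\[
\|\nabla_Hg\|_\infty\le Ct^{-1/2}+C\int_0^t(t-s)^{-3/4}s^{-3/4}\,ds\le Ct^{-1/2}.
\]
Consequently,
\[
\|u\cdot\nabla g\|_2\le\|v\|_2\|\nabla_Hg\|_\infty+\|w\|_\infty\|\partial_zg\|_2\le C\ell(t)t^{-3/4}.
\]
Now \eqref{eq:Gamma} gives \eqref{eq:rem}. In particular,
\[
\|v-V\|_\infty\le C\ell(t),\qquad \|J(v-V)\|_\infty\le Ct^{1/4}\ell(t).
\]
For $t\le T(K,h)$ these bounds are strictly better than \eqref{eq:boot}, so $T_*\ge T(K,h)$. Finally, $\|v\|_1\le C\ell(t)$, and Lemma~\ref{lem:grad} with $q=1$ gives \eqref{eq:main2}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
\textbf{Step 1:} \textit{Approximation.}
Compress $a$ slightly towards the plane $z=-h/2$, keeping its vertical integral fixed, and then mollify. This gives solenoidal $a^k\in C_c^\infty(\Omega)^2$ with $\|a^k\|_1\le K$ and $a^k\to a$ in $L^2_HL^1_z$. Proposition~\ref{prop:apriori} applies uniformly to the corresponding solutions $v^k$.

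Fix $0<s<T$. By \eqref{eq:main1}, $v^k(s)$ is bounded in $H^1$, and $u^k\cdot\nabla v^k$ is bounded in $L^2((s,T)\times\Omega)$. By the linear $L^2$-theory, $v^k$ is bounded in $H^1(s,T;L^2)\cap L^2(s,T;H^2)$. A subsequence therefore converges in $C([s,T];L^2)\cap L^2(s,T;H^1)$ for every $s$. The limit $v$ solves \eqref{eq:PE} and inherits \eqref{eq:main1} and \eqref{eq:main2}. By Proposition~\ref{prop:known}, applied at arbitrarily small positive times, it extends to a global strong solution.

\textbf{Step 2:} \textit{The initial value.}
All limits in this step are taken as $t\to0$ and are uniform in $k$. The operators $f\mapsto t^{1/4}G_{Ct}*|f|$ and $\Pi(t)$ are uniformly Lipschitz from $L^2_HL^1_z$ to $L^2(\Omega)$. Both tend to zero on each fixed $a^k$, the second one by Lemma~\ref{lem:Pi}(ii). Since $(a^k)$ converges in $L^2_HL^1_z$, this convergence is uniform in $k$.

By \eqref{eq:split}, \eqref{eq:Gamma} and \eqref{eq:rem}, it follows that $t^{1/4}\|v^k(t)\|_{L^2(\Omega)}\to0$. The $L^2_H$ version of Lemma~\ref{lem:Pi} and \eqref{eq:main1} then give
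\begin{align*}
\|g^k(t)\|_{L^2(\Omega)}\le{}&\|\Pi(t)a^k\|_{L^2(\Omega)}\\
&+C\int_0^t\big((t-s)^{-1/2}s^{-1/4}+(t-s)^{-1/4}s^{-1/2}\big)\|v^k(s)\|_{L^2(\Omega)}\,ds\to0 .
\end{align*}
Also $\|\tilde g^k(t)\|_2\to0$ by \eqref{eq:rem}, and $\|V^k(t)-a^k\|_{L^1(\Omega)}\to0$ by \eqref{eq:Gamma0}. Hence $\|v^k(t)-a^k\|_{L^1(\Omega)}\to0$ uniformly in $k$, and so $v(t)\to a$ in $L^1(\Omega)$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:measure}]
The same approximation gives $\|a^k\|_1\le K$ and $a^k\to a$ weakly as measures, so Step 1 above applies. Testing \eqref{eq:PE} with $\phi$ and using \eqref{eq:main1}, we obtain
\[
\Big|\int(v^k(t)-a^k)\cdot\phi\Big|\le C_\phi\int_0^t\big(\|u^k\|_\infty\|v^k\|_2+\|\nabla v^k\|_2\big)\,ds\le C_\phi t^{1/4}.
\]
Let $k\to\infty$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:p}]
Write $\beta=\beta_p\in(0,\frac12)$.

\textbf{Step 1:} \textit{Persistence of integrability.}
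The approximations $a^k$ are now bounded in $L^\infty_HL^p_z$ and converge in $L^p(\Omega)$. By \eqref{eq:Gamma}, $\|V^k\|_p\le C$ and $\|V^k\|_\infty\le Ct^{\beta-1/2}$. With \eqref{eq:rem}, this improves \eqref{eq:step1} to $\|v^k\|_2\le Ct^{\beta/2-1/4}$. Lemma~\ref{lem:Pi}, with (ii) for the initial value, then gives $\|g^k\|_\infty\le Ct^{\beta/2}\ell(t)$.

Interpolation in \eqref{eq:rem} gives $\|\tilde g^k\|_p\to0$. Hence $\|v^k-V^k\|_p\to0$ as $t\to0$, uniformly in $k$. Now Lemma~\ref{lem:grad} yields \eqref{eq:classp}, and \eqref{eq:Gamma0} yields continuity in $L^p(\Omega)$.

\textbf{Step 2:} \textit{Uniqueness.}
Let $v$ and $v'$ be two solutions in the stated class. Put $y=v-v'$ and
\[
m=\sup_{t\le\tau}\big(\|y\|_p+t^{1/2}\|\nabla y\|_p\big),\qquad\tau\le1 .
\]
For functions vanishing at the bottom we have $\|f\|_\infty\le C\|f\|_p^{1-1/p}\|\partial_zf\|_p^{1/p}$. Also $\|\sw f\|_\infty\le C\|\nabla f\|_p$. Hence $\|u\|_\infty\le Ct^{-1/2}$ and $\|y\|_\infty\le Cmt^{\beta-1/2}$.

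The difference of the two nonlinear terms is $F_1+\partial_zF_2$, with $F_1=\dv_H(v\otimes v-v'\otimes v')$ and $F_2=wv-w'v'$. The inequalities just stated give
\[
\|F_1\|_1\le Cmt^{\beta-1},\qquad \|F_2\|_p\le Cmt^{-1/2}.
\]
Since $y(t)\to0$ in $L^1(\Omega)$, Duhamel's formula holds from time zero. Let $g$ now denote $-\int_0^t\Pi(t-s)(F_1+\partial_zF_2)\,ds$. Lemmas~\ref{lem:Pi} and~\ref{lem:S} give
\begin{gather*}
\|\sw y\|_\infty+\|\nabla_Hg\|_\infty\le Cm\int_0^t\big((t-s)^{-1/2}s^{\beta-1}+(t-s)^{\beta-1}s^{-1/2}\big)ds\le Cmt^{\beta-1/2},\\
\|g\|_\infty+t^\beta\|\partial_zg\|_p\le Cmt^\beta\ell(t).
\end{gather*}
As in \eqref{eq:split}, we have $\cL(y-g)=-f-u\cdot\nabla g$, where $f=(y,\sw y)\cdot\nabla v'$. The preceding bounds give $\|f\|_p+\|u\cdot\nabla g\|_p\le Cmt^{\beta-1}$. By \eqref{eq:Gamma}, $\|y\|_p\le Cmt^\beta\ell(t)$, and Lemma~\ref{lem:grad} gives the same bound for $t^{1/2}\|\nabla y\|_p$.

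Thus $m\le C\tau^\beta\ell(\tau)m$, and so $m=0$ for small $\tau$. Proposition~\ref{prop:known} then gives $v=v'$ for all times.
\end{proof}

\end{document}
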